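\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{booktabs,enumitem,geometry,microtype}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Polar}{Polar}
\DeclareMathOperator{\ran}{ran}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\nua}{\nu_{\rm avg}}
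\newcommand{\tloc}{t_{\rm loc}}
\newcommand{\ray}{\mathsf r}
\newcommand{\tP}{\widetilde P}
\newcommand{\tQ}{\widetilde Q}

\title{Global Convergence of Incremental Aggregation on the Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study GRASSIA, the asynchronous method of Wang, Hu and Wai for computing the leading-$k$ eigenspace of an average of symmetric $d\times d$ matrices. Its existing guarantees require a start within geodesic distance $\pi/2$ of the target, and in that basin they scale as $\tau\delta^{-3/2}$, where $\tau$ bounds the delays and $\delta$ is the eigengap. We remove the basin condition. For any delay schedule that does not depend on the initial point, the unmodified method started at a uniformly random subspace converges with high probability in $\widetilde\cO((\tau+1)\kappa)$ iterations. Here $\kappa$ is the average spectral spread of the components divided by $\delta$, and no power of $d$ or $k$ is hidden. With a stepsize free of logarithms, we prove convergence from almost every start. For fully adversarial delays, we replace $\delta^{-3/2}$ by $\delta^{-1}\sqrt{\log(e\kappa)}$ in the original basin. Lower bounds show that the order $(\tau+1)\kappa$ is optimal for this method, and that the bound $\cO((\tau+1)\kappa\log(d/\varepsilon))$ suggested by the power method is false.
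\end{abstract}

\section{Introduction}

We study the computation of a leading eigenspace from stale information. Given symmetric matrices $A_1,\dots,A_n\in\R^{d\times d}$ held by $n$ workers, and $1\le k<d$, the problem is
\begin{equation}\label{eq:problem}
\min_{W\in\St(d,k)}F(W)\coloneqq-\tr(W^\top AW),\qquad A\coloneqq\frac1n\sum_{i=1}^nA_i,
\end{equation}
where $\St(d,k)$ is the set of $d\times k$ matrices with orthonormal columns. When $\delta\coloneqq\lambda_k(A)-\lambda_{k+1}(A)>0$, all minimizers $W^*$ span the same subspace. We measure conditioning by
\[
\kappa\coloneqq\frac{\nua}{\delta}\ge1,\qquad \nua\coloneqq\frac1n\sum_{i=1}^n\bigl(\lambda_1(A_i)-\lambda_d(A_i)\bigr).
\]

Suitably shifted orthogonal iteration solves \eqref{eq:problem} from a random start in $\cO(\kappa\log(d/\varepsilon))$ rounds, but every round waits for the slowest worker. Incremental aggregated gradient methods \cite{blatt,vanli} avoid the wait by stepping along the average of the most recently received component gradients, each at most $\tau$ iterations old. IARG \cite{iarg} applied this idea to $k=1$. Wang, Hu and Wai \cite{source} introduced GRASSIA for general $k$. Their main theorem gives the iteration complexity $\cO(\tau\delta^{-3/2}\log(1/(\delta\varepsilon)))$ when $\tau\ge1$ and the start is within a fixed geodesic distance $\zeta<\pi/2$ of the target. They obtain $\cO((\tau+1)\delta^{-1}\log(1/\varepsilon))$ under the stronger condition $F(W^0)-F^*\le4\delta/9$. Both bounds hide powers of $k$. To our knowledge these are the best guarantees available for this kind of method.

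\paragraph{Theoretical gap.}
These results do not cover the usual initialization. For fixed $k$ and large $d$, a random subspace lies at distance about $\sqrt k\,\pi/2$ from the target. It is therefore outside the basin when $k\ge2$, and within $\cO(d^{-1/2})$ of its boundary when $k=1$. This is not merely a weakness of the analysis. The delay error can be much larger than the initial overlap with the target, and it can erase that overlap completely (Theorem~\ref{thm:lower}(iii)). A global theorem has to show that this rarely happens, although the error depends nonlinearly on the initial point and no fresh randomness is ever injected.

\subsection{Our Contributions}

Accuracy $\varepsilon$ refers to the squared geodesic distance to the target. The constants in our upper bounds are absolute unless a subscript indicates otherwise.

\begin{enumerate}[label=$\bullet$,leftmargin=12pt]
\item \emph{Near-optimal convergence from a random start.} Fix any schedule with delays at most $\tau$, and let $L=\log(d\kappa/p)$. With a constant stepsize and with probability at least $1-p$, GRASSIA needs
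\[
\cO\bigl((\tau+1)\kappa\,L^4(L^3+\log(1/\varepsilon))\bigr)
\]
iterations. This is our main result (Theorem~\ref{thm:main}). It comes with a gap-free bound on all $k$ Ritz values.

\item \emph{The stepsize threshold for global convergence.} A stepsize of order $1/((\tau+1)\nua)$ gives convergence from almost every start (Theorem~\ref{thm:as}). This order cannot be increased.

\item \emph{A sharper basin theorem for adversarial delays.} Under the initialization and delay hypotheses of the main theorem of \cite{source}, the complexity is $\cO_\zeta((\tau+1)\kappa\sqrt{\log(e\kappa)}\log(1/\varepsilon))$, with no dependence on $k$ (Theorem~\ref{thm:det}).

\item \emph{Lower bounds.} No constant stepsize improves on the order $(\tau+1)\kappa\log(1/\varepsilon)$. Moreover, the worst-case cost of a random start exceeds $(\tau+1)\kappa\log d$ by an unbounded factor (Theorem~\ref{thm:lower}).
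\end{enumerate}

\begin{table}[t]
\centering\footnotesize
\caption{Guarantees for asynchronous eigenspace computation, written for $\tau\ge1$. The first three rows suppress spectral scales and powers of $k$. \emph{Oblivious} delays do not depend on the initial point.}
\label{tab}
\medskip
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}llll@{}}
\toprule
Result & Initialization & Delays & Iterations\\
\midrule
IARG \cite{iarg}, $k=1$ & angle below $\pi/4$ & arbitrary & $\cO(\tau\delta^{-2}\log(1/\varepsilon))$\\
\cite[Theorem 1]{source} & $\dist_{\Gr}\le\zeta<\pi/2$ & arbitrary & $\cO_\zeta(\tau\delta^{-3/2}\log(1/(\delta\varepsilon)))$\\
\cite[Theorem 2]{source} & $F-F^*\le4\delta/9$ & arbitrary & $\cO(\tau\delta^{-1}\log(1/\varepsilon))$\\
\midrule
Theorem~\ref{thm:det} & $\dist_{\Gr}\le\zeta<\pi/2$ & arbitrary & $\cO_\zeta(\tau\kappa\sqrt{\log(e\kappa)}\log(1/\varepsilon))$\\
Theorem~\ref{thm:as} & almost every point & oblivious & $\cO(\tau\kappa\log(1/\varepsilon))$ as $\varepsilon\to0$\\
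Theorem~\ref{thm:main} & uniformly random & oblivious & $\widetilde\cO(\tau\kappa\log(1/\varepsilon))$\\
Theorem~\ref{thm:lower} & uniformly random & oblivious & $\Omega(\tau\kappa\log(1/\varepsilon))$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Comparison with related work.}
Table~\ref{tab} lists the closest results. Analyses of the noisy power method \cite{hardt,aguie} allow a random start, but they need the error in the leading directions to be $\cO(\delta\cos\theta_k)$, where the cosine of the largest principal angle $\theta_k$ is initially about $(dk)^{-1/2}$. Enforcing this here would cost powers of $d$ and $\kappa$. Stable-manifold arguments \cite{lee,musat} give almost sure avoidance of saddles without a time bound, and unperturbed gradient descent can need exponential time on general objectives \cite{du}. The escape bounds of \cite{jin}, and of \cite{bornstein} for asynchronous coordinate descent, use injected noise. Accelerated methods attain a $\sqrt\kappa$ dependence for round-based eigenspace computation \cite{aguie} and for strongly convex problems with a fixed delay \cite{dream}. Our lower bounds concern GRASSIA only.

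Several earlier ideas enter the proofs. The algorithm and Lemma~\ref{lem:source} are from \cite{source}. Reducing an equation with a small delay to one without memory goes back to Ryabov and Driver \cite{driver,chicone}. Comparing two nearby runs to show that a stalled set is thin follows \cite{jin}. Proposition~\ref{prop:flow} uses the Lyapunov--Perron method \cite{coppel}, and its divergence estimate is a finite-time relative of the unstable-divergence formulas of linear response theory \cite{ruelle,ni}. Theorem~\ref{thm:lower}(ii) builds on the triangular-matrix phenomenon studied by Kahan \cite{kahan}.

\subsection{Notation and Preliminaries}

\paragraph{Basic notation.}
The letters $c$ and $C$ denote sufficiently small and sufficiently large positive absolute constants, which may change from line to line. Eigenvalues are listed in nonincreasing order, $\lambda_j\coloneqq\lambda_j(A)$, and $x_+\coloneqq\max\{x,0\}$. The spectral and Frobenius norms are $\|\cdot\|_2$ and $\|\cdot\|_F$. We write $\ray(y)\coloneqq y^\top Ay/\|y\|^2$ and $\cL X\coloneqq AX-XA$. The operator $\cL$ is self-adjoint for the Frobenius inner product, its eigenvalues are the numbers $\lambda_i-\lambda_j$, and $e^{h\cL}X=e^{hA}Xe^{-hA}$.

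\paragraph{Grassmann geometry.}
We identify $\Gr(d,k)$ with the manifold of rank-$k$ orthogonal projectors $P=WW^\top$ under the Frobenius metric, and we put $Q=I-P$. Its normalized volume is the uniform distribution $\Prob$. The principal angles between $W$ and $W^*$ are $\theta_1\le\dots\le\theta_k$, and $\dist_{\Gr}^2(W,W^*)\coloneqq\sum_j\theta_j^2$. For $X\in\R^{d\times d}$, the curve of subspaces $e^{uX}\ran P$ has velocity
\[
X\cdot P\coloneqq QXP+PX^\top Q
\]
at $u=0$. With $g(W)\coloneqq QAW=-\frac12\grad F(W)$, define the following functions of $P$:
\[
\Delta\coloneqq F-F^*,\quad \gamma\coloneqq\|g\|_2=\|\cL P\|_2,\quad
\alpha\coloneqq\max_{y\in\ran Q}\ray(y),\quad \beta\coloneqq\min_{z\in\ran P}\ray(z),\quad \mu\coloneqq\alpha-\beta.
\]
A positive $\mu$ measures the strongest negative curvature of $F$. A subscript $t$ means evaluation at the $t$th iterate.

\section{The GRASSIA Method}

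\subsection{Algorithmic Construction}

Let $F_i(W)=-\tr(W^\top A_iW)$, and let $\tau_i(t)\in\{0,\dots,t\}$ be the age of the gradient cached for worker $i$ at iteration $t$. With stepsize $\eta>0$ and $\Polar(X)=X(X^\top X)^{-1/2}$, the iteration of \cite[Algorithm 1]{source} is
\begin{equation}\label{eq:alg}
W^{t+1}=\Polar\Bigl(W^t-\frac\eta n\sum_{i=1}^n\grad F_i\bigl(W^{t-\tau_i(t)}\bigr)\Bigr).
\end{equation}
Here $\grad F_i=-2g_i$ with $g_i(W)\coloneqq(I-WW^\top)A_iW$. We call the array $(\tau_i(t))$ the \emph{schedule} and the sequence of iterates a \emph{run}.

\subsection{Normalized Form}\label{sec:normal}

A run is unchanged if each $A_i$ is shifted by a multiple of $I$, or if all $A_i$ and $1/\eta$ are multiplied by one positive number. Except in the lower bounds, we may thus assume $\nua=1$ and $\frac1n\sum_i\|A_i\|_2=\frac12$. Then $\|A\|_2\le\frac12$, $\gamma\le\frac12$, $\mu\le1$ and $\delta=1/\kappa$. Lemmas and propositions use these units, while theorems and corollaries use the original ones. Set
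\[
h\coloneqq2\eta\nua,\qquad\chi\coloneqq(\tau+1)h,\qquad V^t\coloneqq\frac1n\sum_ig_i(W^{t-\tau_i(t)}),
\]
so that $W^{t+1}=\Polar(W^t+hV^t)$. We compare this step with a power step. Let $\tP$ be the projector onto $e^{hA}\ran P$, so that $\tQ=I-\tP$ projects onto $e^{-hA}\ran Q$. The \emph{defect} of step $t$ is
\[
E_t\coloneqq P_{t+1}-\tP_t .
\]

\section{Theoretical Analysis}

This section states the results. All proofs are in the Appendix.

\paragraph{Roadmap of the analysis.}
We first show that the defect is small relative to the current gradient, and that for a fixed schedule it is a smooth function of the current subspace alone. It follows that $\mu_t$ is almost nonincreasing and controls $\gamma_t$. The main task is then to prove that $\mu_t$ decays like $1/t$. If it stalls, the run has an unstable direction that grows at nearly the largest possible rate. We construct a nearly volume-preserving deformation of the initial point that excites this direction at a prescribed time and barely moves the earlier iterates. Along the deformation, only an exponentially short set of parameters can stall. The deformation therefore does the work that injected noise does in other analyses.

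\begin{assumption}\label{as:gap}
The eigengap $\delta$ is positive.
\end{assumption}
\begin{assumption}\label{as:delay}
All delays satisfy $\tau_i(t)\le\tau$.
\end{assumption}
\begin{assumption}\label{as:obl}
The schedule is deterministic, or it is random and independent of $W^0$.
\end{assumption}

The first two assumptions are those of \cite{source}. The third is used only for random starts. It covers cyclic orders, random orders, and worker speeds that do not depend on the values being processed. Under it we condition on the schedule, so any two runs that we compare share one schedule. Quantities of the second run carry a prime.

\subsection{Eigenspace Geometry}\label{sec:geom}

\begin{lemma}[{\cite[Proposition 1 and the proof of Lemma 8]{source}}]\label{lem:source}
Under Assumption~\ref{as:gap}, every $W\in\St(d,k)$ satisfies
\[
\|g(W)\|_F^2\ge\delta\cos^2(\theta_k)\,\Delta,\qquad
\delta\sum_j\sin^2\theta_j\le\Delta\le(\lambda_1-\lambda_d)\sum_j\sin^2\theta_j .
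\]
\end{lemma}

The next lemma turns bounds on $\gamma$ and $\mu$ into accuracy.

\begin{lemma}[Ritz certificate]\label{lem:ritz}
For $j\le k$ one has $0\le\lambda_j-\lambda_j(W^\top AW)\le\gamma+\mu_+$. If Assumption~\ref{as:gap} holds, $\gamma\le\delta/5$ and $\mu\le\delta/20$, then $\cos^2\theta_k\ge1/2$.
\end{lemma}

\subsection{One-Step Analysis}\label{sec:step}

\begin{proposition}[Elimination of the delay]\label{prop:step}
Suppose that Assumption~\ref{as:delay} holds and $\chi\le c$.
\begin{enumerate}[label=(\roman*)]
\item Every run satisfies $\Delta_{t+1}\le\Delta_t-h\|g(W^t)\|_F^2$. In both the spectral and the Frobenius norm,
\[
\|E_t\|\le Ch\chi\|g(W^t)\|,\qquad \|P_{t+1}-P_t\|+\|\tP_t-P_t\|\le Ch\|g(W^t)\|.
\]
\item For a fixed schedule, $\Phi_t:P_0\mapsto P_t$ is a smooth diffeomorphism of $\Gr(d,k)$. Hence $P_{t+1}$ and $E_t$ are smooth functions of $P_t$. As such, $P_{t+1}-P_t$, $\tP_t-P_t$ and $E_t$ have first and second covariant derivatives bounded by $Ch$ in the Frobenius norm.
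\item Two runs with the same schedule satisfy
\[
\|E_t-E_t'\|_F\le Ch\chi\bigl(\|\cL(P_t-P_t')\|_F+(\gamma_t+\gamma_t')\|P_t-P_t'\|_F\bigr).
\]
\end{enumerate}
\end{proposition}

In particular, the objective never increases, despite the delays. This settles the local phase. Define
\[
\tloc\coloneqq\min\{t:F(W^t)-F^*\le\delta/2\}.
\]

\begin{corollary}[Local rate]\label{cor:local}
Under Assumptions~\ref{as:gap} and~\ref{as:delay}, if $\eta\le c/((\tau+1)\nua)$, then
\[
\dist_{\Gr}^2(W^t,W^*)\le2(1-\eta\delta)^{t-\tloc}\qquad\text{for all }t\ge\tloc .
\]
\end{corollary}

To bound $\tloc$, we follow unstable directions by means of two transfer matrices. For $a,b\in[-1,1]$, put
\[
M_t\coloneqq e^{-ha}Q_{t+1}\tQ_te^{hA},\qquad N_t\coloneqq e^{hb}P_{t+1}\tP_te^{-hA}.
\]
They satisfy $M_t=Q_{t+1}M_tQ_t$ and $N_t=P_{t+1}N_tP_t$. Write $M_{s,t}=M_{t-1}\cdots M_s$ and $N_{s,t}=N_{t-1}\cdots N_s$, an empty product being $I$.

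\begin{proposition}[Ritz drift and gradient bound]\label{prop:drift}
Suppose that Assumption~\ref{as:delay} holds and $\chi\le c$. There is an absolute constant $C_*$ such that the following hold for all $s<t$, with $\Sigma_{s,t}\coloneqq C_*h\chi\sum_{r=s}^{t-1}\gamma_r^2$.
\begin{enumerate}[label=(\roman*)]
\item $\alpha_t\le\alpha_s+\Sigma_{s,t}$ and $\beta_t\ge\beta_s-\Sigma_{s,t}$.
\item $\|M_s\|_2\le e^{h(\alpha_s-a)}$, $\|N_s\|_2\le e^{h(b-\beta_s)}$, and
\[
\|M_{s,t}\|_2\|N_{s,t}\|_2\ge\exp\bigl(h(t-s)(\mu_t-(a-b)-2\Sigma_{s,t})\bigr).
\]
\item $\displaystyle\gamma_t\le(\mu_s+2\Sigma_{s,t})_++\frac{2}{h(t-s)}+C\chi\log\bigl(2+h(t-s)\bigr)\max_{s\le r<t}\gamma_r$.
\end{enumerate}
\end{proposition}

\subsection{Escape from Saddle Regions}\label{sec:escape}

Fix a schedule that satisfies Assumption~\ref{as:delay}, and a horizon $T\ge2$ for the rescaled time $ht$. Although $\Phi_t$ can distort distances exponentially in $T$, the deformation below exists for a parameter length that is only polynomially small.

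\begin{proposition}[Deformation of the initial point]\label{prop:flow}
Let $ht_0\le T$, $\Lambda\ge\log(2+T)$, $\chi\Lambda\le c$ and $0<\sigma\le c/(d^2T)$. Let $Z$ belong to the spectral subspace of $\cL$ for $[0,\infty)$, with $\|Z\|_F\le1$. On the open set $\mathcal U=\{P_0:h\sum_{t<t_0}\gamma_t<2\Lambda\}$ there is a smooth vector field whose flow $\phi_u$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Along the flow, $\|\partial_uP_t\|_F\le C$ for all $t\le t_0$, and $\|\partial_uP_{t_0}-Z\cdot P_{t_0}\|_F\le C\chi\Lambda$.
\item From every $P_0$ with $h\sum_{t<t_0}\gamma_t\le\Lambda$, the flow exists for $|u|\le\sigma$ and has Jacobian determinant in $[1/2,2]$.
\end{enumerate}
\end{proposition}

We now define stalling. Let $p\in(0,1/2]$, let $C_1$ be a large absolute constant, and set
\begin{equation}\label{eq:params}
L=\log\frac{dT}p,\qquad K=6000C_1^2L^3,\qquad\omega_t=\frac K{1+ht},\qquad m=\lceil2\log_2d\rceil,\qquad q=\lceil1/h\rceil .
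\end{equation}
Note that $L\ge\log(2+T)>1$ and $m\le3L$. A \emph{stage} is a tuple $(s,w,a,b)$ in which $s$ and $w$ are nonnegative multiples of $q$, $a,b\in T^{-1}\mathbb Z\cap[-1,1]$, and
\[
h(s+mw)\le T,\qquad2C_1L\le(a-b)hw\le4C_1L .
\]
It describes $m$ consecutive windows of length $w$ starting at time $s$. A run \emph{stalls} on this stage if
\begin{enumerate}[label=(S\arabic*)]
\item $\gamma_t\le4\omega_t$ for $0\le t\le s+mw$;
\item $\alpha_t\le a$, $\beta_t\ge b$ and $\gamma_t\le8(a-b)$ for $s\le t\le s+mw$;
\item $\|M_{s,s+mw}\|_2\|N_{s,s+mw}\|_2>2^{-m/2}$.
\end{enumerate}

\begin{proposition}[Stalling is rare]\label{prop:stall}
There are absolute constants $C_1$ and $c$ such that, if $\chi\le c/L^4$ and $P_0$ is uniform, then the probability that the run stalls on some stage is at most $p$.
\end{proposition}

\subsection{Global Linear Convergence}\label{sec:global}

Each of the next three theorems controls $\tloc$. From that time on, Corollary~\ref{cor:local} applies.

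\subsubsection{Adversarial Delays}

\begin{theorem}[Broad-basin convergence]\label{thm:det}
Suppose that Assumptions~\ref{as:gap} and~\ref{as:delay} hold and that $\psi_0\coloneqq\prod_{j\le k}\cos\theta_j(W^0,W^*)>0$. If
\[
\eta\le\frac{c\,\psi_0}{(\tau+1)\nua\sqrt{\log\bigl(e+(F(W^0)-F^*)/\delta\bigr)}},
\qquad\text{then}\qquad
\tloc\le\frac8{\eta\delta}\log\frac2{\psi_0}.
\]
\end{theorem}

Suppose that $\dist_{\Gr}(W^0,W^*)\le\zeta<\pi/2$. The function $u\mapsto-\log\cos\sqrt u$ has nonnegative Taylor coefficients and vanishes at zero, so it is superadditive, and hence $\psi_0\ge\cos\zeta$. Lemma~\ref{lem:source} gives $(F(W^0)-F^*)/\delta\le\zeta^2\kappa$. This yields the fourth row of Table~\ref{tab}.

\subsubsection{Random Initialization}

\begin{theorem}[Almost sure convergence]\label{thm:as}
Under Assumptions~\ref{as:gap}--\ref{as:obl}, if $\eta\le c/((\tau+1)\nua)$, then $\tloc<\infty$ almost surely for uniformly distributed $W^0$.
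\end{theorem}

\begin{theorem}[Global convergence in near-optimal time]\label{thm:main}
Suppose that Assumptions~\ref{as:delay} and~\ref{as:obl} hold, that $W^0$ is uniform on $\St(d,k)$, and that $p\in(0,1/2]$.
\begin{enumerate}[label=(\roman*)]
\item Let $T\ge2$, $L=\log(dT/p)$ and $\eta\le c/((\tau+1)\nua L^4)$. With probability at least $1-p$,
\[
\lambda_j(A)-\lambda_j\bigl((W^t)^\top AW^t\bigr)\le\frac{CL^3}{\eta t}
\qquad\text{for all }j\le k\text{ and }1\le t\le\frac T{2\eta\nua}.
\]
\item Suppose also that Assumption~\ref{as:gap} holds. Let $L_\kappa=\log(d\kappa/p)$ and $\eta\le c/((\tau+1)\nua L_\kappa^4)$. With probability at least $1-p$,
\[
\tloc\le\frac{CL_\kappa^3}{\eta\delta}
\qquad\text{and}\qquad
\dist_{\Gr}^2(W^t,W^*)\le2(1-\eta\delta)^{t-\tloc}\quad\text{for all }t\ge\tloc .
\]
\end{enumerate}
\end{theorem}

Taking the largest admissible stepsizes in Theorem~\ref{thm:main} and Corollary~\ref{cor:local} gives the following complexities.

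\begin{corollary}[Global iteration complexity]
In the setting of Theorem~\ref{thm:main}(ii), accuracy $\varepsilon\in(0,1)$ is reached with probability at least $1-p$ within
$\cO\bigl((\tau+1)\kappa L_\kappa^4(L_\kappa^3+\log(1/\varepsilon))\bigr)$ iterations. If the method is restarted once, at iteration $\lceil CL_\kappa^3/(\eta\delta)\rceil$ and with the stepsize of Corollary~\ref{cor:local}, the bound becomes
$\cO\bigl((\tau+1)\kappa(L_\kappa^7+\log(1/\varepsilon))\bigr)$.
\end{corollary}

\subsection{Lower Bounds}\label{sec:lower}

\begin{theorem}[Limits of the method]\label{thm:lower}
The following hold with $k=1$ and deterministic schedules. In (i) and (ii), $W^0$ is uniform.
\begin{enumerate}[label=(\roman*)]
\item For all $d\ge3$, $\tau\ge0$ and $\delta\in(0,1/6]$, there is an instance with $\nua=1$, eigengap $\delta$ and delays at most $\tau$ that has two properties. If $\eta>1/(\tau+1)$, the run almost surely fails to converge to the target. If $\eta\le1/(\tau+1)$, then with probability at least $1/2$,
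\[
\tan\theta_1(W^t,W^*)\ge(1-3\delta)^{\lceil t/(\tau+1)\rceil}\qquad\text{for all }t.
\]
\item For every $B\ge1$ there are $\delta\in(0,1/6]$ and $d_0$ with the following property. For all $d\ge d_0$ and $\eta\le1/3$, there is an instance with $\nua\le1$, eigengap at least $\delta$ and delays at most $2$ on which, with probability at least $1/2$,
\[
\theta_1(W^t,W^*)\ge\pi/4\qquad\text{for all }t\le B\delta^{-1}\log d.
\]
\item There is an instance with $d=3$ and $\tau=1$ such that, for every $\eta<1/\nua$, some start with $\theta_1<\pi/2$ gives $\theta_1(W^t,W^*)=\pi/2$ for all $t\ge2$.
\end{enumerate}
\end{theorem}

Part (i) shows that the stepsize in Theorem~\ref{thm:as} is sharp up to a constant, and that Theorem~\ref{thm:main} is sharp up to logarithms. Parts (i) and (ii) show that no stepsize chosen from $d$ and bounds on $\nua$, $\delta$ and $\tau$ achieves $\cO((\tau+1)\kappa\log(d\kappa/\varepsilon))$ over the corresponding class. Part (iii) shows that ``almost every start'' cannot be replaced by ``every start with $\theta_k<\pi/2$''.

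\section{Conclusion}

GRASSIA needs no warm start. From a random subspace it reaches the leading eigenspace in $\widetilde\cO((\tau+1)\kappa)$ iterations, and no constant stepsize improves this order. Some loss beyond the single logarithm of the power method is unavoidable, but we have not determined its size, and the exponent $7$ is unlikely to be optimal. For delays that react to the iterates we prove only Theorem~\ref{thm:det}, whose stepsize depends on the initial overlap.

\appendix

\section{Proofs of Results in Section~\ref{sec:geom}}

\begin{proof}[Proof of Lemma~\ref{lem:ritz}]
The first inequality is Cauchy interlacing. The $k$ largest eigenvalues of $A_0=PAP+Q(A-\mu_+I)Q$ are those of $W^\top AW$, and $A\preceq A_0+(\gamma+\mu_+)I$. This gives the second inequality. Under the additional hypotheses, $\beta\ge\lambda_k-\delta/4=\lambda_{k+1}+3\delta/4$. The Davis--Kahan theorem \cite{davis} states that $\sin\theta_k\le\|AW-W(W^\top AW)\|_2/(\beta-\lambda_{k+1})$ when $\beta>\lambda_{k+1}$. The numerator is $\gamma$, so $\sin\theta_k\le4/15$.
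\end{proof}

\section{Proofs of Results in Section~\ref{sec:step}}

We begin with a dimension-free calculus rule. Consider matrix arguments of spectral norm at most $3$. Call a map \emph{tame} if it is built from these arguments and from fixed matrices of bounded spectral norm by a bounded number of sums, products, transposes, averages over a parameter, and power series evaluated well inside their discs of convergence, all uniformly in $h\le c$. Termwise differentiation gives $\|Df[Z]\|\le C\|Z\|$ and $\|D^2f[Z_1,Z_2]\|\le C\|Z_1\|\|Z_2\|_2$, where $\|\cdot\|$ is either the spectral or the Frobenius norm. If in addition $f(X,0)=0$ for all $X$, integration along segments yields
\begin{equation}\label{eq:tame}
\|f(X,Z)\|\le C\|Z\|,\qquad
\|f(X,Z)-f(X',Z')\|_F\le C\bigl(\|Z-Z'\|_F+\|Z\|_2\|X-X'\|_F\bigr).
\end{equation}
Each $g_i$ is $\|A_i\|_2$ times a tame map, and these factors average to $1/2$. For $W\in\St(d,k)$ we have $\Polar(W+hV)=W+h\Gamma(W,V)$, where
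\[
\Gamma(W,V)=h^{-1}\bigl[(W+hV)(I+hS)^{-1/2}-W\bigr],\qquad S=W^\top V+V^\top W+hV^\top V.
\]
The map $\Gamma$ is tame, and $\Gamma(W,0)=0$.

\begin{lemma}[Slow variation]\label{lem:slow}
Let $x_t\ge0$ satisfy $|x_{t+1}-x_t|\le C_0h\max_{(t-\tau)_+\le s\le t}x_s$ for all $t$, where $4C_0\chi\le1$. Then $x_s\le2x_t$ for $(t-\tau)_+\le s\le t$, and $|x_{t+1}-x_t|\le2C_0hx_t$.
\end{lemma}
\begin{proof}
If the last inequality holds before time $t$, then $x_t\ge(1-2C_0h)^\tau x_s\ge x_s/2$ for the stated $s$. It therefore holds at time $t$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}

\begin{proof}
\emph{Step 1: the diffeomorphism.}
For two runs with one schedule, let $\rho_t=\|W^t-W'^t\|_F$. By tameness, $\rho_t$ satisfies the hypothesis of Lemma~\ref{lem:slow}. Hence $|\rho_{t+1}-\rho_t|\le Ch\rho_t$, and the smooth map $W^0\mapsto W^t$ is bi-Lipschitz. It is thus an injective local diffeomorphism of the compact connected manifold $\St(d,k)$, and so a diffeomorphism. It commutes with right multiplication by orthogonal matrices, so it induces a diffeomorphism $\Phi_t$ of $\Gr(d,k)$.

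\emph{Step 2: the stale error is a relative error.}
Let $|\cdot|_t$ denote the spectral norm, or the Frobenius norm, or, for a quantity $Z$ computed in two runs with one schedule,
\[
|Z|_t=\|Z-Z'\|_F+\rho_t(\|Z\|_2+\|Z'\|_2).
\]
In all three cases, $|\cdot|_{t+1}$ and $|\cdot|_t$ differ by a factor $1+\cO(h)$. Also, \eqref{eq:tame} reads $|f(X,Z)|_t\le C|Z|_t$, provided in the third case that $\|X-X'\|_F\le C\rho_t$. Put $u_t=|g(W^t)|_t$. We claim that
\begin{equation}\label{eq:rel}
|V^t-g(W^t)|_t\le C\chi u_t\le u_t .
\end{equation}
Suppose that the outer inequality holds at all times $s<t$. Then $|W^{s+1}-W^s|_s=h|\Gamma(W^s,V^s)|_s\le Chu_s$. The rule applied to $f(X,Z)=g(X+Z)-g(X)$ gives $|u_{s+1}-u_s|\le Chu_s$. Hence $u_s\le2u_t$ and $|W^s-W^t|_t\le C\chi u_t$ for $(t-\tau)_+\le s\le t$. Now apply the rule to $g_i(X+Z)-g_i(X)$ with $X=W^t$, and average over $i$. This proves \eqref{eq:rel} at time $t$, with a constant that does not depend on $t$.

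\emph{Step 3: the defect.}
Write $W=W^t$. The matrix $e^{hA}W$ has the same range as $W+h\widetilde V$, where
\[
\widetilde V=h^{-1}Qe^{hA}W(W^\top e^{hA}W)^{-1}
=\frac1h\int_0^he^{(h-u)QAQ}\,g(W)\,(W^\top e^{uA}W)\,du\;(W^\top e^{hA}W)^{-1}.
\]
The second form follows from $\frac d{du}Qe^{uA}W=QAQ\,Qe^{uA}W+g(W)W^\top e^{uA}W$. Every factor other than $g(W)$ is the identity plus $h$ times a tame map of $W$. Hence $|\widetilde V-g(W)|_t\le Chu_t$, and \eqref{eq:rel} gives $|V^t-\widetilde V|_t\le C\chi u_t$.

Define a tame map $\Xi$ by $(W+h\Gamma)(W+h\Gamma)^\top=WW^\top+h\,\Xi(W,V)$. Then
\[
P_{t+1}-P_t=h\,\Xi(W,V^t),\qquad\tP_t-P_t=h\,\Xi(W,\widetilde V).
\]
The rule bounds both quantities by $Chu_t$. Applied with $X=(W,\widetilde V)$ and $Z=V^t-\widetilde V$, it gives $|E_t|_t\le Ch\chi u_t$. The first two choices of $|\cdot|_t$ prove the norm bounds in (i).

For (iii), multiply the second run by a fixed orthogonal matrix so that $W^t$ and $W'^t$ are optimally aligned. If $\vartheta_j$ are the principal angles between them, then
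\[
\rho_t^2=\sum_j(2-2\cos\vartheta_j)\le2\sum_j\sin^2\vartheta_j=\|P_t-P_t'\|_F^2.
\]
Since $g(W)=(\cL P)W$, the third choice of $|\cdot|_t$ has $u_t\le\|\cL(P_t-P'_t)\|_F+2(\gamma_t+\gamma_t')\rho_t$. This proves (iii).

\emph{Step 4: descent.}
Let $D=W^{t+1}-W$ and $g=g(W)$. From $W^\top D+D^\top W=-D^\top D$ we get
\[
\Delta_t-\Delta_{t+1}=2\langle g,D\rangle-\langle W^\top AW,D^\top D\rangle+\langle D,AD\rangle\ge2\langle g,D\rangle-\|D\|_F^2 .
\]
By \eqref{eq:rel}, $\langle g,D\rangle=h\langle g,V^t(I+hS)^{-1/2}\rangle\ge(1-C\chi)h\|g\|_F^2$ and $\|D\|_F\le Ch\|g\|_F$. This completes (i).

\emph{Step 5: second derivatives.}
Let $W^0$ move along a smooth curve, and denote derivatives by dots. Put $x_t=\|\ddot W^t\|_F+\|\dot W^t\|_F^2$. Step 1 gives $\|\dot W^{t+1}-\dot W^t\|_F\le Ch\|\dot W^t\|_F$. The chain rule and tameness give
\[
\|\ddot W^{t+1}-\ddot W^t\|_F\le Ch\max_{(t-\tau)_+\le s\le t}x_s .
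\]
So Lemma~\ref{lem:slow} applies to $x_t$, and the right side is at most $Chx_t$. A unit-speed geodesic of $\Gr(d,k)$ lifts to a curve $e^{u\Omega}W$ with $\Omega$ skew and $\|\Omega\|_F=1$. By Step 1 we can choose the initial curve so that $W^t$ follows this lift, and then $x_t\le2$. Thus the first two derivatives of $P_{t+1}-P_t$ along the geodesic are at most $Ch$. The same holds for $\tP_t-P_t$, which is $h$ times a tame map of $W^t$, and hence for $E_t$. Polarization completes (ii).
\end{proof}

\subsection{Proof of Corollary~\ref{cor:local}}
\begin{proof}
By Lemma~\ref{lem:source} and Proposition~\ref{prop:step}(i),
\begin{equation}\label{eq:PL}
\cos^2\theta_k(W^t,W^*)\ge\tfrac12\quad\Longrightarrow\quad\Delta_{t+1}\le(1-h\delta/2)\Delta_t .
\end{equation}
For $t\ge\tloc$, monotonicity gives $\sum_j\sin^2\theta_j\le\Delta_t/\delta\le1/2$, so \eqref{eq:PL} applies. Finally, $\dist_{\Gr}^2\le\pi^2\Delta/(4\delta)$, and $h\delta/2$ equals $\eta\delta$ in the original units.
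\end{proof}

\subsection{Proof of Proposition~\ref{prop:drift}}

\begin{proof}
The substitution $(A,P,E,a,b)\mapsto(-A,Q,-E,-b,-a)$ exchanges the roles of $(\alpha,M)$ and $(-\beta,N)$. It therefore suffices to treat $\alpha$ and $M$.

Let $y\in\ran Q_{r+1}$ be a unit vector. Put $\tilde y=\tQ_ry=y+E_ry$ and $y^-=e^{hA}\tilde y$. Then $y^-=e^{ha}M_r^\top y\in\ran Q_r$. We have $\|\tP_ry\|\le\|E_r\|_2\le Ch\chi\gamma_r$ and $\gamma(\tP_r)\le\gamma_r+\|\tP_r-P_r\|_2\le2\gamma_r$. Expanding $y^\top(A-\ray(\tilde y)I)y$ with $y=\tilde y+\tP_ry$ gives
\[
\ray(y)-\ray(\tilde y)\le2\gamma(\tP_r)\|E_r\|_2+\|E_r\|_2^2\le Ch\chi\gamma_r^2 .
\]
The function $u\mapsto\log\|e^{uA}\tilde y\|$ is convex and has derivative $\ray(e^{uA}\tilde y)$. Also $1-\|E_r\|_2^2\le\|\tilde y\|^2\le1$. For a suitable $C_*$, it follows that
\begin{equation}\label{eq:back}
\ray(y^-)\ge\ray(y)-C_*h\chi\gamma_r^2,\qquad
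h\bigl(\ray(y)-C_*h\chi\gamma_r^2\bigr)\le\log\|y^-\|\le h\,\ray(y^-)\le h\alpha_r .
\end{equation}
The upper bound gives $\|M_r\|_2\le e^{h(\alpha_r-a)}$. Start from a unit vector $y\in\ran Q_t$ with $\ray(y)=\alpha_t$, and iterate \eqref{eq:back} down to time $s$. This gives (i) and $\|M_{s,t}\|_2\ge\exp(h(t-s)(\alpha_t-a-\Sigma_{s,t}))$. Part (ii) follows.

For (iii), choose $b=\min_{s\le r\le t}\beta_r$ and $a=\max\{b,\max_{s\le r\le t}\alpha_r\}$. Then $a-b\le(\mu_s+2\Sigma_{s,t})_+$, and all the $M_r$ are contractions. For a unit vector $y_t\in\ran Q_t$, the vectors $y_r=M_{r,t}^\top y_t$ satisfy
\begin{equation}\label{eq:rec}
y_r=e^{h(A-aI)}(y_{r+1}+E_ry_{r+1}),\qquad\|y_r\|\le1 .
\end{equation}
Solving this forward in time,
\[
y_t=e^{-h(t-s)(A-aI)}y_s-\sum_{r=s}^{t-1}e^{-h(t-1-r)(A-aI)}E_ry_{r+1}.
\]
Since $\|(A-aI)_+e^{-u(A-aI)}\|_2\le\min\{1,1/u\}$ for $u\ge0$, we obtain
\[
\|(A-aI)_+Q_t\|_2\le\frac1{h(t-s)}+C\chi\log\bigl(2+h(t-s)\bigr)\max_{s\le r<t}\gamma_r .
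\]
By symmetry, $\|(bI-A)_+P_t\|_2$ obeys the same bound. Finally, $A-bI=(A-aI)_+-(bI-A)_++R$ with $\|R\|_2\le a-b$, and $\gamma_t=\|Q_t(A-bI)P_t\|_2$. This proves (iii).
\end{proof}

\section{Proofs of Results in Section~\ref{sec:escape}}

In this section an unmarked matrix norm is the Frobenius norm. The first lemma solves unstable modes backward in time and stable modes forward. It needs no spectral gap.

\begin{lemma}[Dichotomy estimate]\label{lem:dich}
Let $\cK$ be a self-adjoint operator of norm at most $3$, with spectral projectors $\cP_+$ for $[0,\infty)$ and $\cP_-=I-\cP_+$. Let $X_{t+1}=e^{h\cK}X_t+f_t$ for $0\le t<t_0$, where $ht_0\le T$ and $h\le1$. Then
\[
\max_{t\le t_0}\|X_t\|+\frac h{\log(2+T)}\sum_{t\le t_0}\|\cK X_t\|\le C\Bigl(\|\cP_-X_0\|+\|\cP_+X_{t_0}\|+\sum_{t<t_0}\|f_t\|\Bigr),
\]
and $\|\cP_-X_{t_0}\|\le\|\cP_-X_0\|+\sum_t\|f_t\|$.
\end{lemma}
\begin{proof}
We have
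\[
X_t=e^{ht\cK}\cP_-X_0+e^{-h(t_0-t)\cK}\cP_+X_{t_0}+\sum_{r<t}e^{h(t-1-r)\cK}\cP_-f_r-\sum_{r\ge t}e^{-h(r+1-t)\cK}\cP_+f_r .
\]
Each propagator has the form $e^{-hj|\cK|}\cP_\pm$ with $j\ge0$, and so is a contraction. Moreover,
\[
h\sum_{j=0}^{t_0}\|\cK e^{-hj|\cK|}\|_{\rm op}\le h\sum_{j=0}^{t_0}\min\{3,1/(hj)\}\le C\log(2+T).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:flow}}

We lift the linearized iteration to $\R^{d\times d}$, where it is a small perturbation of the constant operator $e^{h\cL}$.

\begin{proof}
\emph{Step 1: the lift.}
The derivative of $P\mapsto\tP$ sends $X\cdot P$ to $(e^{h\cL}X)\cdot\tP$. Define a linear operator $\cE_t$, depending smoothly on $P_t$, by
\[
\cE_tX=Q_{t+1}\Bigl(DE_t[X\cdot P_t]+(e^{h\cL}X)\cdot\tP_t-(e^{h\cL}X)\cdot P_{t+1}\Bigr)P_{t+1}.
\]
The first two terms in the parentheses add up to the image of $X\cdot P_t$ under the derivative of $P_t\mapsto P_{t+1}$. The expression in the parentheses is therefore tangent at $P_{t+1}$. Every tangent vector $\zeta$ at $P$ satisfies $(Q\zeta P)\cdot P=\zeta$. Hence
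\begin{equation}\label{eq:lift}
X_{r+1}=(e^{h\cL}+\cE_r)X_r\ \text{ for all }r<t\quad\Longrightarrow\quad D\Phi_t[X_0\cdot P_0]=X_t\cdot P_t .
\end{equation}
The identity $\cL(QXP)=Q(\cL X)P-(\cL P)XP+QX(\cL P)$ shows that $\|\cL(X\cdot P)\|\le C(\|\cL X\|+\gamma\|X\|)$. The last two terms in the parentheses combine into a sum of products that each contain a factor $E_t$. Proposition~\ref{prop:step}, with (iii) in infinitesimal form, now gives
\begin{equation}\label{eq:Ebound}
\|\cE_tX\|\le Ch\chi(\|\cL X\|+\gamma_t\|X\|),\qquad\|(D\cE_t[\zeta])X\|\le Ch\|\zeta\|\|X\| .
\end{equation}

\emph{Step 2: a boundary value problem.}
Let $P_0\in\mathcal U$, and let $\cP_\pm$ be the spectral projectors of $\cL$. Consider
\begin{equation}\label{eq:bvp}
X_{t+1}=(e^{h\cL}+\cE_t)X_t+f_t\quad(0\le t<t_0),\qquad\cP_-X_0=0,\qquad\cP_+X_{t_0}=Z .
\end{equation}
Let $\mathcal N$ be the left side of the display in Lemma~\ref{lem:dich} for $\cK=\cL$. By \eqref{eq:Ebound}, $\sum_t\|\cE_tX_t\|\le C\chi\Lambda\mathcal N$. Since $\chi\Lambda\le c$, this term can be absorbed, and every solution satisfies
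\begin{equation}\label{eq:apriori}
\mathcal N\le C\Bigl(\|Z\|+\sum_t\|f_t\|\Bigr).
\end{equation}
The linear system \eqref{eq:bvp} is square. By \eqref{eq:apriori} it has a unique solution, and this solution depends smoothly on $P_0$. Let $(X_t)$ be the solution for $f=0$, and define the vector field $\mathcal V(P_0)=X_0\cdot P_0$. Then $\|X_t\|\le C$, and Lemma~\ref{lem:dich} gives $\|X_{t_0}-Z\|=\|\cP_-X_{t_0}\|\le C\chi\Lambda$. Together with \eqref{eq:lift}, this proves (i).

\emph{Step 3: the divergence.}
Differentiating $X_0\cdot P_0$ with $X_0$ held fixed contributes at most $Cd^2$ to $|\operatorname{div}\mathcal V|$. The remaining contribution is the trace of the map $\zeta\mapsto(\partial_\zeta X_0)\cdot P_0$ on the tangent space at $P_0$.

Put $\mathcal F_t\zeta=(D\cE_t[\zeta])X_t$ and $\mathcal R_tX=X\cdot P_t$. Differentiating \eqref{eq:bvp} shows that $(\partial_\zeta X_t)$ solves the same problem with $Z=0$ and $f_t=\mathcal F_tD\Phi_t\zeta$. Let $\mathcal G_{r,t}f$ be the value at time $r$ of the solution with $Z=0$ and a single forcing term $f_t=f$. By \eqref{eq:apriori}, $\mathcal G_{r,t}$ has norm at most $C$. This solution is unforced before step $t$, so \eqref{eq:lift} gives $D\Phi_t\mathcal R_0\mathcal G_{0,t}=\mathcal R_t\mathcal G_{t,t}$. By cyclicity, the trace in question equals
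\[
\sum_{t<t_0}\tr\bigl(\mathcal R_0\mathcal G_{0,t}\mathcal F_tD\Phi_t\bigr)=\sum_{t<t_0}\tr\bigl(\mathcal R_t\mathcal G_{t,t}\mathcal F_t\bigr).
\]
The factor $D\Phi_t$, which may be exponentially large, has disappeared. Each remaining operator has norm at most $Ch$ and acts on a space of dimension at most $d^2$. Thus $|\operatorname{div}\mathcal V|\le Cd^2T$ on $\mathcal U$.

\emph{Step 4: the flow.}
The function $\gamma$ is $1$-Lipschitz. By (i), the sum $h\sum_{t<t_0}\gamma_t$ changes by at most $C\sigma T\le1/2$ over a parameter length $\sigma$. A flow line as in (ii) therefore stays in a compact subset of $\mathcal U$. By Liouville's formula, the logarithm of the Jacobian has absolute value at most $Cd^2T\sigma\le\log2$.
\end{proof}

\subsection{Comparison of Two Runs}

For two runs with one schedule, put $Y_t=Q_tP_t'$ and $\bar\gamma_t=\gamma_t+\gamma_t'$. Then $\|P_t-P_t'\|=\sqrt2\|Y_t\|$ and $\|Y_t\|\le\sqrt d$. The next two lemmas do not require the runs to be close.

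\begin{lemma}[Pair recursion]\label{lem:pair}
If $\chi\le c$, then
\begin{align}
\|Y_{t+1}-e^{h(a-b)}M_tY_tN_t'^\top\|&\le Ch\chi\bigl(\|\cL Y_t\|+\bar\gamma_t\|Y_t\|\bigr),\label{eq:pair1}\\
\|Y_{t+1}-e^{h\cL}Y_t\|&\le Ch\bigl(\chi\|\cL Y_t\|+\bar\gamma_t\|Y_t\|\bigr).\label{eq:pair2}
\end{align}
\end{lemma}
\begin{proof}
We omit the index $t$. Let $G=\cL P$, $G'=\cL P'$ and $D=G'-G$. These matrices are skew, $GP=QG$, $PGP=P'G'P'=0$, and $\cL Y=QG'-GP'$. Therefore
\[
QD=\cL Y+G(P'-P),\qquad PDQ=-(QDP)^\top,\qquad PDP=PG'P-P'G'P' .
\]
Hence $\|D\|\le C(\|\cL Y\|+\bar\gamma\|Y\|)$. By Proposition~\ref{prop:step}(iii), $\|E-E'\|$ is bounded by the right side of \eqref{eq:pair1}. Next,
\[
Y_{t+1}=Q_{t+1}(P'_{t+1}-P_{t+1})P'_{t+1}=Q_{t+1}\bigl(\tQ\tP'-\tP\tQ'+E'-E\bigr)P'_{t+1}.
\]
Since $\tQ e^{hA}P=0$ and $Q'e^{-hA}\tP'=0$, we have $\tQ\tP'=\tQ e^{hA}Ye^{-hA}\tP'$. So the first term equals $e^{h(a-b)}MYN'^\top$. Since $Q_{t+1}\tP=-Q_{t+1}E\tP$, the second term has norm at most
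\[
\|E\|_2\|\tP\tQ'\|=\|E\|_2\|\tQ\tP'\|\le Ch\chi\gamma\|Y\|.
\]
This proves \eqref{eq:pair1}.

By Proposition~\ref{prop:step}(i), $\|Q_{t+1}\tQ-Q\|_2\le Ch\gamma$ and $\|Pe^{hA}Q\|_2=\|(Q-\tQ)e^{hA}P\|_2\le Ch\gamma$. Hence $\|e^{ha}M-e^{hA}Q\|_2\le Ch\gamma$. By symmetry, $\|e^{-hb}N'-e^{-hA}P'\|_2\le Ch\gamma'$. Substituting these bounds into \eqref{eq:pair1} gives \eqref{eq:pair2}.
\end{proof}

From now on, $C'$ denotes a constant that may depend on $C_1$, while $C$ does not. The constant in the condition $\chi\le c/L^4$ is chosen after $C_1$.

\begin{lemma}[One window]\label{lem:window}
Let $\chi\le c/L^4$, let $[t_0,t_0+w]$ be a window of a stage, and let two runs satisfy (S2). Write $M=M_{t_0,t_0+w}$ and $N'=N'_{t_0,t_0+w}$. Let $\Pi_\uparrow$ be the spectral projector of $A$ for $[(a+b)/2,\infty)$, and let $\Pi_\downarrow=I-\Pi_\uparrow$. Then
\begin{gather}
\|MY_{t_0}N'^\top\|\le\sqrt d\,e^{-2C_1L}+C'\chi L^2\|Y_{t_0}\|,\label{eq:win}\\
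\max\{\|M\Pi_\downarrow\|_2,\|N'\Pi_\uparrow\|_2\}\le e^{-C_1L}+C'\chi L\le1/100 .\label{eq:loc}
\end{gather}
\end{lemma}
\begin{proof}
All sums and maxima range over the window. Let $\widehat Y_t=e^{-(a-b)h(t-t_0)}Y_t$, and put
\[
\mathsf y=\max_t\|\widehat Y_t\|,\qquad\mathsf I=h\sum_t\|\cL\widehat Y_t\|,\qquad\mathsf F=\sum_t\|\widehat Y_{t+1}-M_t\widehat Y_tN_t'^\top\| .
\]
Both $(a-b)hw$ and $h\sum_t\bar\gamma_t$ are at most $C'L$. Apply Lemma~\ref{lem:dich} with $\cK=\cL-(a-b)$, and bound the forcing by \eqref{eq:pair2}. This gives
\[
\mathsf I\le C'L\mathsf y+CL(\mathsf y+\chi\mathsf I+C'L\mathsf y),\qquad\text{so}\qquad\mathsf I\le C'L^2\mathsf y .
\]
Then \eqref{eq:pair1} gives $\mathsf F\le C'\chi L^2\mathsf y$. By (S2) and Proposition~\ref{prop:drift}(ii), $M_t$ and $N_t'$ are contractions. So $\mathsf y\le\|Y_{t_0}\|+\mathsf F$, and hence $\mathsf y\le2\|Y_{t_0}\|$. For the same reason, $\|MY_{t_0}N'^\top\|\le\|\widehat Y_{t_0+w}\|+\mathsf F$. This proves \eqref{eq:win}.

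The recursion \eqref{eq:rec} is valid for the present $a$, and it gives
\[
\|\Pi_\downarrow y_r\|\le e^{-h(a-b)/2}\bigl(\|\Pi_\downarrow y_{r+1}\|+\|E_r\|_2\bigr).
\]
Iterating over the window bounds $\|\Pi_\downarrow M^\top\|_2$ as claimed. The bound for $N'$ is symmetric.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:stall}}

\begin{proof}
\emph{Step 1: reduction to one window.}
Suppose that a run stalls on $(s,w,a,b)$. By (S3) and $2^{m/2}\ge d$, there are standard basis vectors $e_i,e_j$ with $\|M_{s,s+mw}e_i\|\|N_{s,s+mw}e_j\|>2^{-m}$. The norms $\|M_{s,t}e_i\|$ and $\|N_{s,t}e_j\|$ start at $1$ and do not increase. So in one of the $m$ windows, say $[t_0,t_0+w]$, their product falls by a factor less than $2$. Write $M,N$ for the transfer matrices of this window, and put $y=M_{s,t_0}e_i$ and $z=N_{s,t_0}e_j$. Then
\begin{equation}\label{eq:bad}
\|y\|,\|z\|\ge2^{-m},\qquad\|My\|\ge\|y\|/2,\qquad\|Nz\|\ge\|z\|/2 .
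\end{equation}
Fix the stage, the window and $(i,j)$. Let $\mathcal B$ be the set of initial points that satisfy (S1), (S2) and \eqref{eq:bad}. We will prove
\begin{equation}\label{eq:PB}
\Prob(\mathcal B)\le Cd^{7/2}Te^{-2C_1L}.
\end{equation}
There are at most $CT^4$ stages, each with $md^2\le2d^3$ choices of window and indices. The total probability is then at most $Cd^7T^5(p/(dT))^{2C_1}$. Since $p/(dT)\le1/8$, this is at most $p$ when $C_1$ is a large absolute constant.

\emph{Step 2: freezing the direction.}
The pair $v(P_0)=(y,z)\in\R^{2d}$ depends on the initial point, so we localize it. Put $\rho=2^{-m}/10\ge1/(20d^2)$. For $\bar v\in\R^{2d}$, let
\[
\mathcal B_{\bar v}=\mathcal B\cap\{P_0:\|v(P_0)-\bar v\|\le\rho\}.
\]
Suppose that this set is nonempty. The two halves of $\bar v$ are then nonzero. Let $\bar y,\bar z$ be their normalizations. By \eqref{eq:bad}, $\|M\bar y\|\ge1/4$ and $\|N\bar z\|\ge1/4$ on $\mathcal B_{\bar v}$.

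The matrix $Z=\Pi_\uparrow\bar y\bar z^\top\Pi_\downarrow$ lies in the spectral subspace of $\cL$ for $[0,\infty)$. On $\mathcal B$, condition (S1) gives $h\sum_{t<t_0}\gamma_t\le\Lambda\coloneqq8KL\le C'L^4$. Let $\phi_u$ be the flow of Proposition~\ref{prop:flow} for these data, with $\sigma=c/(d^3T)$. The constant in $\sigma$ does not depend on $C_1$.

\emph{Step 3: $\mathcal B_{\bar v}$ is thin along the flow.}
Consider two points of $\mathcal B_{\bar v}$ on one flow line, at parameters $u$ and $u'$ with $|u-u'|\le2\sigma$. We have $Y_{t_0}=Q_{t_0}(P'_{t_0}-P_{t_0})P'_{t_0}$. Integrating Proposition~\ref{prop:flow}(i) gives
\[
Y_{t_0}=(u'-u)\bigl(Q_{t_0}ZP'_{t_0}+R\bigr),\qquad\|R\|\le C(\chi\Lambda+\sigma)\le1/100 .
\]
Recall that $M=MQ_{t_0}$ and $N'=N'P'_{t_0}$. Because $Z$ has rank one, the contributions of the two runs separate, and \eqref{eq:loc} gives
\[
\|MZN'^\top\|=\|M\Pi_\uparrow\bar y\|\,\|N'\Pi_\downarrow\bar z\|\ge(1/4-1/100)^2>1/20 .
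\]
Insert this into \eqref{eq:win}, whose last term is at most $|u-u'|/100$. We obtain
\begin{equation}\label{eq:thin}
|u-u'|\le\ell\coloneqq40\sqrt d\,e^{-2C_1L}.
\end{equation}

\emph{Step 4: $v$ barely moves along the flow.}
Let $\overline M_t=M_t+P_{t+1}P_t$. If $t_0>s$, then $M_{s,t_0}=\overline M_{t_0-1}\cdots\overline M_sQ_s$. On $\mathcal B$, each $\overline M_t$ is a contraction, because its two summands have orthogonal row spaces and orthogonal column spaces. Write
\[
\overline M_t=Q_{t+1}\tQ_te^{h(A-aI)}Q_t+P_{t+1}P_t
\]
and expand in the differences $P_{t+1}-P_t$, $\tP_t-P_t$ and $e^{h(A-aI)}-I$. The leading term is $Q_t+P_t=I$. By Proposition~\ref{prop:step}, each other term is a $Ch$-Lipschitz function of $P_t$. So moving from $P_0\in\mathcal B$ to $\phi_u(P_0)$ with $|u|\le\sigma$ changes each $\overline M_t$ by at most $Ch\sigma$. It changes $y$ by at most $(1+Ch\sigma)^{t_0}-1+C\sigma\le C\sigma T$. The same holds for $z$, and if $t_0=s$ then $v$ is constant. By the choice of $\sigma$,
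\begin{equation}\label{eq:near}
\phi_u(\mathcal B_{\bar v})\subseteq\{P_0:\|v(P_0)-\bar v\|\le\rho(1+1/d)\}\qquad\text{for }|u|\le\sigma .
\end{equation}

\emph{Step 5: averaging.}
For each $P$, the set $\{u\in[-\sigma,\sigma]:P\in\phi_u(\mathcal B_{\bar v})\}$ has diameter at most $\ell$ by \eqref{eq:thin}. The Jacobian bound, Fubini's theorem and \eqref{eq:near} give
\[
\sigma\,\Prob(\mathcal B_{\bar v})\le\int_{-\sigma}^\sigma\Prob\bigl(\phi_u(\mathcal B_{\bar v})\bigr)\,du\le\ell\;\Prob\bigl(\|v-\bar v\|\le\rho(1+1/d)\bigr).
\]
The outer inequality is trivial when $\mathcal B_{\bar v}$ is empty. Integrate it over $\bar v\in\R^{2d}$ and divide by the volume of a ball of radius $\rho$. The result is $\sigma\Prob(\mathcal B)\le\ell(1+1/d)^{2d}\le e^2\ell$, which is \eqref{eq:PB}.
\end{proof}

\section{Proofs of Results in Section~\ref{sec:global}}

\subsection{Proof of Theorem~\ref{thm:det}}

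\begin{proof}
Let $\psi(P)=|\det(W^{*\top}W)|=\prod_j\cos\theta_j$. This is the absolute value of one coordinate of the unit vector $\bigwedge^kW$. If two subspaces have principal angles $\vartheta_j$, their unit vectors, suitably signed, are at squared distance $2-2\prod_j\cos\vartheta_j\le2\sum_j\sin^2\vartheta_j$. Hence $|\psi(P)-\psi(P')|\le\|P-P'\|_F$.

Split $A-\lambda_kI=A_+-A_-$ into its positive and negative parts. Then $\Delta=\tr(QA_+)+\tr(PA_-)$ and $\|A_\pm\|_2\le1$, so
\[
\|g\|_F^2\le2\|QA_+\|_F^2+2\|A_-P\|_F^2\le2\Delta.
\]
Along the curve $e^{uA}\ran P$, we have $\psi=\psi(P)e^{u(\lambda_1+\dots+\lambda_k)}\det(W^\top e^{2uA}W)^{-1/2}$. Therefore $\partial_u\log\psi=\Delta$, while $\partial_u\Delta=-2\|g\|_F^2\ge-4\Delta$. It follows that $\psi(\tP)\ge(1+h\Delta/2)\psi(P)$.

For $t<\tloc$, put $v_t=h\|g(W^t)\|_F^2/\Delta_t$. Proposition~\ref{prop:step}(i), Young's inequality and $\Delta_t>\delta/2$ give, whenever $\psi_t>0$,
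\[
\psi_{t+1}\ge\Bigl(1+\frac{h\Delta_t}2\Bigr)\psi_t-Ch\chi\|g(W^t)\|_F\ge\Bigl(1+\frac{h\delta}8\Bigr)\psi_t-\frac{C\chi^2v_t}{\psi_t}.
\]
Descent gives $v_t\le1-\Delta_{t+1}/\Delta_t$. Bound this by $\log(\Delta_t/\Delta_{t+1})$ when $t+1<\tloc$, and by $1$ otherwise. Then $\sum_{t<\tloc}v_t\le C\log(e+\Delta_0/\delta)$. Under the stepsize condition, induction on $t\le\tloc$ yields
\[
\frac{\psi_t}{(1+h\delta/8)^t}\ge\psi_0-\frac{2C\chi^2}{\psi_0}\sum_{r<t}v_r\ge\frac{\psi_0}2 .
\]
Since $\psi_t\le1$, we conclude that $\tloc\le16\log(2/\psi_0)/(h\delta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:as}}

\begin{proof}
Let $20\xi$ be the smallest nonzero value of $|\lambda_i-\lambda_j|$, so that $\xi\le\delta/20$. The operator $\cK=\cL-\xi$ satisfies $\|Y\|_F\le\|\cK Y\|_F/\xi$ and $\|\cL Y\|_F\le2\|\cK Y\|_F$. For each $s$, let $\mathcal Z_s$ be the closed set of those $P$ for which the run with $P_s=P$ has $\gamma_t\le c\xi$ at all times $t\ge s$.

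Take two runs with $P_s,P_s'\in\mathcal Z_s$, and put $\widehat Y_t=e^{-\xi h(t-s)}Q_tP_t'$. By \eqref{eq:pair2},
\[
\widehat Y_{t+1}=\widehat Y_t+h(\cK\widehat Y_t+R_t),\qquad\|R_t\|_F\le\tfrac14\|\cK\widehat Y_t\|_F .
\]
So $\langle\widehat Y_t,\cK\widehat Y_t\rangle$ increases in one step by at least $(3h/2-Ch^2)\|\cK\widehat Y_t\|_F^2\ge0$. It also tends to zero, because $Q_tP'_t$ is bounded. Hence
\begin{equation}\label{eq:cone}
\langle QP',\cK(QP')\rangle\le0\qquad\text{for all }P,P'\in\mathcal Z_s .
\end{equation}

Suppose that $P\in\mathcal Z_s$ has $\mu(P)>\xi$. Let $y\in\ran Q$ and $z\in\ran P$ be unit vectors that attain $\alpha$ and $\beta$. Then $\langle yz^\top,\cK(yz^\top)\rangle=\mu-\xi>0$. The derivative of $P'\mapsto QP'$ at $P$ sends the tangent vector $yz^\top+zy^\top$ to $yz^\top$. By \eqref{eq:cone}, near $P$ the set $\mathcal Z_s$ misses an open cone around this direction. So $P$ is not a density point of $\mathcal Z_s$. By Lebesgue's density theorem, $\mathcal Z_s\cap\{\mu>\xi\}$ is a null set, and so is its preimage under the diffeomorphism $\Phi_s$.

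Descent implies $\gamma_t\to0$ on every run. Outside a countable union of null sets, we thus have $\gamma_t\le\delta/5$ and $\mu_t\le\delta/20$ for all large $t$. Lemma~\ref{lem:ritz} and \eqref{eq:PL} give $\Delta_t\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Use the parameters \eqref{eq:params}, and consider a run that stalls on no stage. By Proposition~\ref{prop:stall}, such runs have probability at least $1-p$. We show that
\begin{equation}\label{eq:goal}
\mu_t\le\omega_t\quad\text{and}\quad\gamma_t\le4\omega_t\qquad\text{whenever }ht\le T .
\end{equation}

\emph{Step 1: if $ht^*\le T$ and $\mu_t\le\omega_t$ for all $t<t^*$, then $\gamma_t\le4\omega_t$ for all $t\le t^*$.}
We use induction on $t$. The bound is trivial if $\omega_t\ge1/8$. Otherwise $1+ht>8K$, and we apply Proposition~\ref{prop:drift}(iii) with $s=\lfloor t/2\rfloor$. We have $\mu_s\le\omega_s\le2\omega_t$ and $\gamma_r\le8\omega_t$ for $s\le r<t$. Hence $\Sigma_{s,t}\le C\chi K\omega_t$. Also $2/(h(t-s))\le\omega_t$. Therefore $\gamma_t\le3\omega_t+C\chi(K+L)\omega_t\le4\omega_t$.

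\emph{Step 2: a first violation produces a stall.}
Suppose that $t^*$ is the first time with $\mu_{t^*}>\omega\coloneqq\omega_{t^*}$, and that $ht^*\le T$. Then $\omega<1$. Let $w$ be the least multiple of $q$ with $\omega hw\ge2C_1L$. Since $hq\le2$, we have $\omega hw\le3C_1L$. Let $t_1$ be the largest multiple of $q$ not exceeding $t^*$, and put $s=t_1-mw$. Then
\[
h(t^*-s)\le2+\frac{9C_1L^2}\omega\le\frac{10C_1L^2}\omega=\frac{1+ht^*}{600C_1L}.
\]
In particular, $s>0$ and $100hw\le T$. Put $\xi=1/(100hw)$. Then $\xi\ge1/T$ and $\omega/(300C_1L)\le\xi\le\omega$, and the last display gives $\omega_s\le\omega+\xi$. By Step 1, $\gamma_t\le8\omega$ for $s\le t\le t^*$. Hence $\Sigma_{s,t^*}\le C'\chi L^2\omega\le\xi$.

Choose $a,b\in T^{-1}\mathbb Z$ with $a\in[\alpha_s+\xi,\alpha_s+2\xi]$ and $b\in[\beta_s-2\xi,\beta_s-\xi]$. By Proposition~\ref{prop:drift}(i), $\alpha_t\le a$ and $\beta_t\ge b$ for $s\le t\le t^*$. Moreover,
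\[
\omega<\mu_{t^*}\le a-b\le\mu_s+4\xi\le\omega+5\xi,\qquad\mu_{t_1}\ge\mu_{t^*}-2\xi>\omega-2\xi .
\]
Thus $(s,w,a,b)$ is a stage on which (S1) and (S2) hold. By Proposition~\ref{prop:drift}(ii),
\[
\|M_{s,t_1}\|_2\|N_{s,t_1}\|_2\ge e^{-9\xi mhw}=e^{-0.09m}>2^{-m/2}.
\]
So the run stalls, which is a contradiction. This proves \eqref{eq:goal}.

\emph{Step 3: conclusion.}
Lemma~\ref{lem:ritz} and \eqref{eq:goal} bound each Ritz error by $5\omega_t\le5K/(ht)$. This is (i).

For (ii), take $T=C_2\kappa L_\kappa^3$. Then $L\le(4+\log C_2)L_\kappa$. For a large absolute constant $C_2$, we therefore have $\omega_t\le2K/T\le\delta/20$ whenever $T/2\le ht\le T$. After reducing $c$, the stepsize condition of (ii) implies that of (i). By \eqref{eq:goal} and Lemma~\ref{lem:ritz}, the contraction \eqref{eq:PL} holds throughout this interval, which contains at least $T/(3h)$ steps. Since $\Delta\le d$ everywhere, at the end of the interval
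\[
\Delta_t\le d\,e^{-\delta T/6}=d\,e^{-C_2L_\kappa^3/6}\le\delta/2 .
\]
Hence $\tloc\le T/h$, and Corollary~\ref{cor:local} completes the proof.
\end{proof}

\section{Proofs of Results in Section~\ref{sec:lower}}

In this section we do not rescale the matrices. We write $h=2\eta$ and $x^t=W^t\in\R^d$.

\subsection{Proof of Theorem~\ref{thm:lower}(i)}
\begin{proof}
Take $n=1$, $A=\diag(1,1-\delta,0,\dots,0)$ and $\tau_1(t)=t\bmod(\tau+1)$. During a block of $\tau+1$ steps that starts at $x$, the direction $g=g(x)\perp x$ is held fixed. After $j$ steps the iterate is the normalization of $x+c_jg$, where
\[
c_0=0,\qquad c_{j+1}=c_j+h\sqrt{1+c_j^2\|g\|^2}.
\]
Before normalization, coordinate $i$ has been multiplied by $1+c_j(\lambda_i-\ray(x))$.

Suppose that $(\tau+1)h\le2$. Since $\|g\|\le1/2$, comparison with the equation $c'=\sqrt{1+c^2/4}$ gives $c_j\le2\sinh1<3$. At every step of the block, $|x_2/x_1|$ is therefore at least $1-3\delta$ times its value at the start of the block. With probability $1/2$ we have $|x_2^0|\ge|x_1^0|$, and the claimed bound follows.

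Suppose that $(\tau+1)h>2$. If the run converges to the target, the factor by which $x_3/x_1$ is multiplied in one block tends to $1-(\tau+1)h<-1$. This is possible only if $x_3^t=0$ at the end of some block. For fixed $t$, the coordinate $x_3^t$ is a real-analytic function of $x^0$ on the sphere, and it equals $1$ at $x^0=e_3$. Its zero set is therefore null.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}(ii)}

A cyclic schedule makes the linearization at a saddle nonsymmetric. We use this to reduce its growth rate far below the eigengap.

\begin{proof}
Put $h_0=1/(3B)$, $s=h_0^2/6000$ and $\delta=s/10$.

If $h<h_0$, take $n=1$, no delays and $A=\diag(\delta,0,\dots,0)$. With probability at least $1/2$ we have $|x_1^0|\le\sqrt{2/d}$. Then $|x_1^t|\le e^{h\delta t}|x_1^0|\le\sqrt2\,d^{-1/6}$ for $t\le B\delta^{-1}\log d$, as required. Assume from now on that $h\in[h_0,2/3]$.

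\emph{The matrix.}
Let $J\in\R^{r\times r}$ have entries $1/(i-j)$ for $i>j$ and zero otherwise. It is a Toeplitz matrix with symbol $-\log(1-e^{\mathrm i\varphi})$. The real part of this symbol is at least $-\log2$, and its imaginary part lies in $[-\pi/2,\pi/2]$. Hence
\[
S\coloneqq I+s(J+J^\top)/2\succeq I/2,\qquad\|J-J^\top\|_2\le\pi .
\]
Testing on the all-ones vector gives $\lambda\coloneqq\lambda_1(S)\ge s(\log r-1)$. Fix $r$ so that $\lambda\ge B/\delta$. Let $v$ be a top unit eigenvector of $S$, and put $H=S(I+svv^\top)/(10\lambda)$. This matrix is symmetric and positive definite, with $\lambda_1(H)=(1+s)/10$ and $\lambda_2(H)\le1/10$. Define $D$ by
\[
I+D=\bigl(I+\tfrac s2(J-J^\top)S^{-1}\bigr)(I+svv^\top)^{-1}.
\]
Then $\|D\|_2\le5s$, and $(I+D)H=(I+sJ)/(10\lambda)$ has the single eigenvalue $1/(10\lambda)$.

\emph{The instance.}
On $\R^{2r}$, let
\[
A=\begin{bmatrix}H&0\\0&0\end{bmatrix},\qquad
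B_1=\frac1{20}\begin{bmatrix}0&I\\I&0\end{bmatrix},\qquad
B_2=\frac{60}{h^2}\begin{bmatrix}0&D\\D^\top&0\end{bmatrix}.
\]
Take $A_1=3B_1$, $A_2=3B_2$ and $A_3=3(A-B_1-B_2)$, extended by zero to $\R^d$. Since $\|B_2\|_2\le1/20$, we have $\nua\le1$. The eigengap is at least $\delta$. At times $t\equiv0\pmod3$, refresh all components at the current iterate. At times $t\equiv1$ refresh only component $1$, and at times $t\equiv2$ only component $2$.

\emph{The dynamics.}
Let $\xi^t\in\R^{2r}$ collect the first $2r$ coordinates of $x^t$. The remaining coordinates are only rescaled. One period thus acts as $\xi\mapsto\mathcal T\xi+\cO(\|\xi\|^2)$, with a constant independent of $d$ and $h$. In the linearization, the displacements $u_j=\xi^j-\xi^0$ are
\[
u_1=hA\xi^0,\qquad u_2=2u_1+hB_1u_1,\qquad u_3=u_2+u_1+hB_1u_1+hB_2u_2 .
\]
Therefore
\[
\mathcal T=I+h\bigl(3I+2hB_1+2hB_2+h^2B_2B_1\bigr)A=\begin{bmatrix}I+3h(I+D)H&0\\ *&I\end{bmatrix},
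\]
and its spectral radius is at most $1+1/(5\lambda)$. The norm $\sup_{j\ge0}(1+1/(4\lambda))^{-j}\|\mathcal T^j\xi\|$ is equivalent to the Euclidean norm, uniformly for $h$ in the compact interval $[h_0,2/3]$. In a neighborhood of zero that depends only on $B$, one period of the nonlinear iteration increases this norm by a factor of at most $e^{1/\lambda}$.

With probability at least $1/2$ we have $\|\xi^0\|\le2\sqrt{r/d}$. On this event, for large $d$, induction over the periods gives $\|\xi^t\|=\cO_B(d^{-1/6})$ for all $t\le\lambda\log d$. The target lies in the first $2r$ coordinates, so the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}(iii)}
\begin{proof}
Take $A=\diag(2,1,0)$ and $A_{1,2}=A\pm(e_1e_2^\top+e_2e_1^\top)$. Let $\tau_1(1)=1$, and let all other delays be zero. The condition $\eta<1/\nua$ makes every step well defined. Start from
\[
x^0=\bigl(u,\sqrt{(1-u^2)/2},\sqrt{(1-u^2)/2}\bigr),\qquad u\in[0,1].
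\]
If $u=1$, then $x^2=e_1$. If $u=0$, then $x^1$ is the normalization of $(0,1+h/2,1-h/2)$, so $x_2^1>x_2^0$. The first coordinate of $x^2$ is then a positive multiple of $x_2^0-x_2^1<0$. By continuity, this coordinate vanishes for some $u\in(0,1)$. All later steps use the exact gradient, so they keep it equal to zero.
\end{proof}

\end{document}
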